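\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\setminus}{\smallsetminus}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\D{\mathbb{D}}
\def\E{\mathbb{E}}
\def\calH{\mathcal{H}}
\def\calM{\mathcal{M}}
\def\calP{\mathcal{P}}
\def\calS{\mathcal{S}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]

\title{Optimal affine subspaces of units in simple algebras over small fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\D$ be a division algebra of dimension $d$ over a field $\F$. Assuming $|\F|\geq nd$,
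de Seguins Pazzis classified the $\F$-affine subspaces of $\GL_n(\D)$ of greatest dimension.
We classify these spaces for every $n$ and every pair $(\F,\D)$ with $\D\neq\F_2$.

His classification turns out to hold as soon as $|\F|>2$. For $\F=\F_2$ and $d\geq2$ it fails for every $n\geq 2$,
and we determine all the additional solutions. They are built from irreducible blocks of size $2$:
there are two such blocks for each $d\geq 2$, and three more when $\D=\F_8$.
We also solve the corresponding problem for rectangular matrices of full rank over a proper extension of a finite field.
\end{abstract}

\section{Introduction}

\subsection{The problem}

Let $\F$ be a field. A finite-dimensional simple $\F$-algebra is isomorphic to $\Mat_n(\D)$ for some division
$\F$-algebra $\D$, whose dimension we denote by $d$. Following \cite{dSPunits}, we call an $\F$-affine subspace of $\Mat_n(\D)$
\textbf{unital} if all its elements are invertible, and \textbf{optimal} if no unital subspace has larger dimension.
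The problem is to classify the optimal spaces up to \textbf{equivalence}, that is, up to left and right multiplication by invertible matrices.

An $\F$-linear subspace $S$ has \textbf{trivial spectrum} if $I_n+S$ is unital. When $\D=\F$ is algebraically closed, this means
that $S$ consists of nilpotent matrices, so the problem extends the one solved by Gerstenhaber \cite{Gerstenhaber},
as Meshulam observed \cite{Meshulam}.

The \textbf{joint} $\calM_1\vee\cdots\vee\calM_k$ of sets of matrices consists of all the block upper-triangular matrices whose $i$-th diagonal
block belongs to $\calM_i$ for each $i$. The diagonal blocks are square, except that we allow the last one to have more columns than rows.
The joint of $n$ affine hyperplanes of $\D$ that avoid $0$ is unital, with dimension
$$\alpha(n,d):=n(d-1)+d\binom n2.$$

\subsection{Review of older results}

The algebra $\D$ has \textbf{quadratic type} if it is $\F$, a separable quadratic extension of $\F$, a quaternion algebra over $\F$, or a field of
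characteristic $2$ whose squares all lie in $\F$. It then has a standard involution, and $X^\star$ denotes the conjugate transpose of $X$.
Let $e$ be the (reduced) trace in the first three cases, and a nonzero $\F$-linear form on $\D$ in the last one.
For $P\in\Mat_k(\D)$, let $q_P$ be the quadratic form $X\mapsto e(X^\star PX)$ on $\D^k$, and set $\calS\calH_k(\D):=\{P : q_P=0\}$.

\begin{theo}[de Seguins Pazzis \cite{dSPnonsingular,dSPunits}]\label{theo:old}
Assume that $|\F|\geq nd$, or that $d=1$ and $|\F|>2$. Then the optimal unital subspaces of $\Mat_n(\D)$ have dimension $\alpha(n,d)$. Moreover:
\begin{enumerate}[(a)]
\item If $\D$ does not have quadratic type, they are all equivalent.
\item If $\D$ has quadratic type, they are the spaces equivalent to a joint
$(P_1+\calS\calH_{n_1}(\D))\vee\cdots\vee(P_k+\calS\calH_{n_k}(\D))$ in which each $q_{P_i}$ is nonisotropic.
The list of the forms $q_{P_i}$, each up to a $\D$-linear change of variables and a factor in $\F^\times$, is a complete invariant.
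\end{enumerate}
\end{theo}

For $d=1$, the dimension was found over all fields by Quinlan \cite{Quinlan} and de Seguins Pazzis \cite{dSPgivenrank},
the classification is from \cite{dSPnonsingular}, and it was extended to rectangular matrices in \cite{dSPbelow}.
The case $d>1$ is the main result of \cite{dSPunits}. Its proof uses generic matrices and needs $|\F|\geq nd$; small fields are
singled out as the remaining issue in the introduction of \cite{dSPsymplectic}.

Finite division rings are commutative. So, apart from $\D=\F_2$, which we do not treat here, what is left is the case of a proper extension of a finite field.

\subsection{The new results}

\emph{From now on, $\F$ is a finite field with $q$ elements, and $\K$ is an extension of degree $d\geq2$, with $Q:=q^d$ elements.}
We write $\Tr$ for the trace of $\K$ over $\F$, and we set $\calH:=\{a\in\K : \Tr a=1\}$.

\begin{theo}\label{theo:q>2}
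Assume that $q>2$, and let $n\geq1$. Every optimal unital subspace of $\Mat_n(\K)$ is equivalent to $\calH\vee\cdots\vee\calH$.
\end{theo}

\begin{cor}\label{cor:allfields}
The conclusions of Theorem \ref{theo:old} hold for all $n$ and $\D$ over every ground field with more than two elements.
\end{cor}

Over $\F_2$ new spaces appear. For $q=2$, set
\begin{align*}
\calP_1&:=\left\{\begin{bmatrix} a&b\\ c&(b+c)^2\end{bmatrix} : \Tr a=\Tr(b+c)=1\right\},\\
\calP_2&:=\left\{\begin{bmatrix} a&b\\ c&(b+c)^2\end{bmatrix} : \Tr a=\Tr c=1\right\}.
\end{align*}
These are $\F_2$-affine spaces of dimension $3d-2=\alpha(2,d)$, and they are unital. Indeed, if $b\neq c$ the determinant is
$(b+c)^2(a+s+s^2)$ with $s=b/(b+c)$, and the second factor has trace $1$. The equality $b=c$ only occurs in $\calP_2$, where it gives the determinant $c^2\neq0$.

For $\K=\F_8$ there are further examples. Identify $\Mat_2(\F_8)$ with $\End_{\F_8}(\F_{64})$, whose elements are the maps
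$[b,c] : z\mapsto bz+cz^8$ with $b,c\in\F_{64}$. Let $\tau$ be the trace of $\F_{64}$ over $\F_2$. For $\zeta\in\F_{64}^\times$ of order $9$, set
$$\calS_\zeta:=\bigl\{[b,c] : \; b+b^4+b^{16}=0,\ \ \tau(c)=\tau(\zeta c)=\tau(\zeta^{-1}c)=1\bigr\}.$$
Since $\calS_\zeta=\calS_{\zeta^{-1}}$, this defines three spaces.

\begin{Def}
The \textbf{basic spaces} are $\calH$, the spaces $\calP_1$ and $\calP_2$ if $q=2$, and the three spaces $\calS_\zeta$ if $Q=8$.
\end{Def}

\begin{theo}[Classification over $\F_2$]\label{theo:q=2}
Assume that $q=2$, and let $n\geq1$. The optimal unital subspaces of $\Mat_n(\K)$ are the spaces equivalent to a joint
$\calM_1\vee\cdots\vee\calM_k$ of basic spaces whose sizes add up to $n$. Distinct lists $(\calM_1,\dots,\calM_k)$ give inequivalent spaces.
\end{theo}

Thus, for $q=2$ and $d\neq3$, there are exactly $\frac{2^{n+1}+(-1)^n}{3}$ equivalence classes. For $d=3$, their number $u_n$ is given by
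$u_0=u_1=1$ and $u_n=u_{n-1}+5u_{n-2}$.

Here is the translation for trivial spectrum spaces, in which $\overrightarrow{\calM}$ denotes the translation vector space of $\calM$.

\begin{cor}\label{cor:spectrum}
The trivial spectrum subspaces of $\Mat_n(\K)$ of greatest dimension are the conjugates of the joints
$A_1^{-1}\overrightarrow{\calM_1}\vee\cdots\vee A_k^{-1}\overrightarrow{\calM_k}$, where each $\calM_i$ is basic and $A_i\in\calM_i$.
In particular, they are all simultaneously triangularizable if $q>2$.
\end{cor}

Our induction goes through rectangular matrices, for which one more block exists when $q=2$:
$$\calP_0:=\left\{\begin{bmatrix} a&b&u\\ c&(b+c)^2&v\end{bmatrix} : \Tr a=\Tr v=1\right\}.$$

\begin{theo}\label{theo:rect}
Let $m\geq n\geq1$. An $\F$-affine subspace of $\Mat_{n,m}(\K)$ whose elements all have rank $n$ has codimension at least $n+d\binom n2$.
Up to equivalence, the spaces that reach this bound are exactly the ones obtained by appending unconstrained columns to
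\begin{enumerate}[(i)]
\item a joint of basic spaces, or
\item if $q=2$ and $m>n\geq2$, a joint $\calM_1\vee\cdots\vee\calM_k\vee\calP_0$ with $k\geq0$ and each $\calM_i$ basic.
\end{enumerate}
\end{theo}

\subsection{The strategy, and the structure of the article}

We work with the space of equations of an affine space. The rank condition then says that this dual space contains many tensors of rank $1$.
For $d=1$, a duality of this kind appears in \cite{Quinlan}. The adapted hyperplanes used below are a dual version of the adapted vectors of
de Seguins Pazzis (see \cite{dSPgivenrank,dSPnonsingular} for the method), and the reduction to irreducible blocks follows \cite{dSPnonsingular,dSPunits}.
In place of generic matrices we use counting and finite geometry.

Section \ref{sec:cert} sets up the duality and includes a short proof of the dimension bound, which the classification needs.
Section \ref{sec:two} deals with two rows; over $\F_2$, the basic spaces emerge from the weights of quadratic Boolean functions.
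Section \ref{sec:three}, the most delicate one, shows that there is no irreducible space with three rows over $\F_2$.
Section \ref{sec:general} gives the inductive step and completes the proofs.

\section{Certificates}\label{sec:cert}

Throughout, $V$ and $U$ are finite-dimensional $\K$-vector spaces and $\otimes$ is taken over $\K$, but $\dim$ without a subscript means $\dim_\F$.
The \textbf{points} and \textbf{lines} of $V$ are its $\K$-subspaces of $\K$-dimension $1$ and $2$, and hyperplanes of $V$ are $\K$-linear.
We write $p\in W$ when the point $p$ lies in the subspace $W$. A tensor $x\otimes f\neq0$ has \textbf{left point} $\K x$ and \textbf{right point} $\K f$.
For $B\in V\otimes U$ and $\K$-linear forms $\varphi\in V^*$ and $h\in U^*$, the contractions are written $\varphi B\in U$ and $Bh\in V$. We set
$\beta(n):=dn^2-\alpha(n,d)=n+d\binom n2$, so that
\begin{equation}\label{eq:beta}
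\beta(n)=\beta(j)+\beta(n-j)+dj(n-j).
\end{equation}

\subsection{Duality}

View matrices as $\K$-bilinear forms on $V\times U$, hence as $\K$-linear forms on $V\otimes U$.
To an $\F$-affine space $\calM$ of such forms, attach the $\F$-space $T$ of all $B\in V\otimes U$ for which $A\mapsto\Tr A(B)$ is constant on $\calM$,
and let $\lambda(B)$ be this constant. As the trace pairing is nondegenerate, this gives a bijection between the affine spaces $\calM$ and the pairs $(T,\lambda)$
made of an $\F$-subspace of $V\otimes U$ and an $\F$-linear form on it. The codimension of $\calM$ is $\dim T$.

We set $T_i:=\lambda^{-1}(i)$ for $i\in\{0,1\}$. For $\K$-subspaces $W\subseteq V$ and $P\subseteq U$, we set
$$T(W):=T\cap(W\otimes U)\quad\text{and}\quad T(P):=T\cap(V\otimes P),$$
and we define $T_i(W)$ and $T_i(P)$ likewise. The \textbf{weight} of a point $p$, of $V$ or of $U$, is $\dim T(p)$.

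\begin{Def}
The pair $(T,\lambda)$, or simply $T$, is a \textbf{certificate} on $(V,U)$ if $T_1(p)\neq\emptyset$ for every point $p$ of $V$.
Its \textbf{size} is $n:=\dim_\K V$, and it is \textbf{square} if $\dim_\K U=n$.
\end{Def}

For $x\in V$, the $\F$-affine space $\{A(x,-) : A\in\calM\}$ avoids $0$ if and only if some $\F$-linear form on $U^*$ is identically $1$ on it, that is,
if and only if $x\otimes f\in T_1$ for some $f\in U$. Hence \emph{$T$ is a certificate if and only if all the elements of $\calM$ have rank $n$.}
For a certificate $T$ we deduce the following facts.
\begin{itemize}
\item If $T$ is square, it remains a certificate when $V$ and $U$ are exchanged.
\item For each $\K$-subspace $W$ of $V$, the space $T(W)$ is a certificate on $(W,U)$.
\item The span $P$ of the right points of the rank $1$ elements of $T$ satisfies $\dim_\K P\geq n$, because $T(P)$ is a certificate on $(V,P)$.
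\item Choose $A\in\calM$, and let $\overline U$ be the quotient of $U$ by the right radical of $A$. Then $\lambda$ factors through the image $\overline T$ of $T$
in $V\otimes\overline U$, which is a square certificate. We call it a \textbf{square projection} of $T$.
\end{itemize}

\subsection{The dimension bound, and adapted hyperplanes}

\begin{prop}\label{prop:bound}
Let $T$ be a certificate of size $n\geq1$, and let $x\in V\setminus\{0\}$. Some $\varphi\in V^*$ with $\varphi(x)=1$ satisfies
$\dim\varphi T\geq(n-1)d+1$. Moreover $\dim T\geq\beta(n)$.
\end{prop}

\begin{proof}
For the first statement we may replace $T$ with a square projection. For each point $\gamma$ of $U$, choose $B_\gamma\in T_1(\gamma)$.
Pick $\varphi$ uniformly at random subject to $\varphi(x)=1$. Each vector $\varphi B_\gamma\in\gamma$ is nonzero with probability at least $1-1/Q$, so the expected number of
nonzero ones is at least
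$$\frac{Q^n-1}{Q-1}\Bigl(1-\frac1Q\Bigr)>Q^{n-1}-1.$$
For some $\varphi$, the space $\varphi T$ therefore has at least $Q^{n-1}$ nonzero elements, which proves the first statement.
The second follows by induction from $\dim T=\dim\varphi T+\dim T(\Ker\varphi)$.
\end{proof}

We call $T$ \textbf{minimal} if $\dim T=\beta(n)$. In that case, a hyperplane $H=\Ker\varphi$ of $V$ is \textbf{adapted} if $T(H)$ is minimal.
This means that $\dim\varphi T=(n-1)d+1$, whereas $\dim\varphi T\leq(n-1)d$ for the other hyperplanes. Proposition \ref{prop:bound} yields:

\begin{cor}\label{cor:adapted}
For a minimal certificate, each point of $V$ lies outside some adapted hyperplane.
\end{cor}

If $T$ is minimal, a square projection $T\to\overline T$ is bijective, so the elements of $\overline T$ have unique lifts in $T$.
If a point $p$ of $V$ has weight $1$ in $\overline T$, then the sole element of $\overline T_1(p)$ lifts into $T_1(p)$, because $T_1(p)\neq\emptyset$.

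\subsection{Reduction to the irreducible certificates}\label{sec:split}

\begin{Def}
A \textbf{splitting} of a minimal certificate $T$ of size $n$ is a pair of $\K$-subspaces $W\subseteq V$ and $P\subseteq U$, with
$\dim_\K P=\dim_\K V/W=j$ and $0<j<n$, such that:
\begin{enumerate}[(i)]
\item $W\otimes P\subseteq T_0$;
\item the \textbf{head} $T':=T(P)/(W\otimes P)$ is a certificate on $(V/W,P)$.
\end{enumerate}
We call $T$ \textbf{reducible} if it has a splitting, and \textbf{irreducible} otherwise.
\end{Def}

If $T$ is square then (ii) follows from (i), by exchanging $V$ and $U$. In any case, the \textbf{tail} $T'':=T(W)/(W\otimes P)$ is a certificate on $(W,U/P)$.
Since $T(P)\cap T(W)=W\otimes P$, identity \eqref{eq:beta} and Proposition \ref{prop:bound} show that $T'$ and $T''$ are minimal and that
$$T=T(P)+T(W).$$
Take a basis of $U$ that starts with a basis of $P$, and a basis of $V$ that ends with a basis of $W$.
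The last equality then reads $\calM=\calM'\vee\calM''$ for the associated affine spaces. Conversely, such a decomposition yields a splitting.
A splitting of $T'$ pulls back to a splitting of $T$ with smaller $j$, so a reducible certificate has a splitting with irreducible head.

\begin{lemma}\label{lemma:weights}
Let $(W,P)$ be a splitting of $T$. The points of $W$ have weight at least $3$. For any other point $r$ of $V$, with image $\bar r$ in $V/W$,
we have $T(r)\subseteq r\otimes P$, and reduction modulo $W$ is an isomorphism from $T(r)$ to $T'(\bar r)$.
\end{lemma}

\begin{proof}
A point of $W$ has weight at least $dj+1$. Let $x\in V\setminus W$, with class $\bar x$. Modulo $W$, the space $T=T(P)+T(W)$ becomes $T'$.
So $x\otimes f\in T$ implies $f\in P$ and $\bar x\otimes f\in T'$. The converse holds because $W\otimes P\subseteq T$.
\end{proof}

\begin{lemma}\label{lemma:small}
Let $T$ be minimal and square, of size $n\geq2$. If $\dim Th\leq1$ for some nonzero $h\in U^*$, then $T$ is reducible.
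\end{lemma}

\begin{proof}
Write $Th=\F x$. For each $f$ with $h(f)=1$, the set $T_1$ contains some $y\otimes f$, and $y\in Th\setminus\{0\}$.
Hence $x\otimes f\in T$ and $\lambda(x\otimes f)\neq0$. An $\F$-affine function with values in $\F^\times$ is constant, so
$x\otimes\Ker h\subseteq T_0$. Thus $(\K x,\Ker h)$ is a splitting.
\end{proof}

\section{Minimal certificates of size $2$}\label{sec:two}

Here $\dim_\K V=2$, and minimal certificates have dimension $d+2$.
In the square case, $\det$ is a quadratic form on $V\otimes U$, defined up to a constant factor. We write $\langle-,-\rangle$ for its polar form, which is nondegenerate.
Two tensors of rank $1$ are orthogonal if and only if they share their left point or their right point.

\subsection{The triangular and parabolic certificates}

Given a basis $(x,z)$ of $V$ and vectors $f,g,k$ of $U$, let $T$ be the $\F$-span of
\begin{equation}\label{eq:model}
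B_a:=(x+az)\otimes(f+ag)\quad(a\in\K)\qquad\text{and}\qquad B_\infty:=z\otimes k.
\end{equation}
We consider two situations:
\begin{itemize}
\item $T$ is \textbf{triangular} if $g=0$ and $f,k$ are $\K$-independent;
\item $T$ is \textbf{parabolic} if $q=2$, the vectors $f,g$ are $\K$-independent, and $k\neq0$.
\end{itemize}
In both, $a\mapsto B_a$ is $\F$-affine and injective, its range avoids $0$, and $B_\infty$ is outside the span of this range.
So $\dim T=d+2$, and we obtain a minimal certificate by setting $\lambda=1$ on the tensors \eqref{eq:model}.
We call $\K z$ the \textbf{pole} and, in the parabolic case, $\K g$ the \textbf{copole}.

For $s\in\K^\times$ and $t\in\K$, replacing $(x,z,f,g,k)$ with $(x+tz,sz,f+tg,sg,s^{-1}k)$ changes neither $T$, nor the pole, nor the copole.
Hence a parabolic certificate can be normalized so that $k\notin\K f+\K g$ (\textbf{type $0$}), $k=g$ (\textbf{type $1$}) or $k=f$ (\textbf{type $2$}).
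In the bases $(x,z)$ and $(f,g,\dots)$, the equations given by the $B_a$ read
$$\forall a\in\K,\quad \Tr\bigl(A_{11}+a(A_{12}+A_{21})+a^2A_{22}\bigr)=1,$$
that is, $\Tr A_{11}=1$ and $A_{22}=(A_{12}+A_{21})^2$. So type $i$ corresponds to $\calP_i$, with unconstrained columns appended.

For a triangular certificate, and for a normalized one of type $2$, we call $\K f$ the \textbf{base point}.
We say that $T$ is \textbf{regular} if $T_0$ contains no tensor of rank $1$, that is, if all the points of $V$ have weight $1$.

\begin{lemma}\label{lemma:models}
\begin{enumerate}[(a)]
\item If $T$ is triangular, with pole $p$ and base point $\gamma$, then $p$ has weight $d+1$ and $T_0(p)=p\otimes\gamma$. Every other point $r$ of $V$ has weight $1$, and $T(r)\subseteq r\otimes\gamma$.
\item If $T$ has type $2$, the only rank $1$ element of $T_0$ is $(x+z)\otimes f$. So $\K(x+z)$ has weight $2$, and the other points of $V$ have weight $1$.
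\item If $T$ has type $0$ or $1$, it is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
In the triangular case, $T_0$ consists of the tensors $t(x\otimes f-z\otimes k)+az\otimes f$ with $t\in\F$ and $a\in\K$, which have rank $2$ when $t\neq0$.
In the parabolic case, it consists of the tensors $B_a+B_0$, which have rank $2$ when $a\neq0$, and of the tensors $B_a+B_\infty$, which have rank $1$ exactly when $k\in\K(f+ag)$.
\end{proof}

\subsection{The sporadic certificates}\label{sec:sporadic}

Let $Q=8$ and $\E:=\F_{64}$. Take $V=\E$ and $U=V^*$, so that $V\otimes U=\End_\K(\E)$. Denote by $\mu_k$ the group of $k$-th roots of unity in $\E$.
We have $\det[b,c]=b^9+c^9$. If $b,c\in\mu_9$, then $[b,c]$ has rank $1$ and its range is $\{w : bc\,w^8=w\}$.
Since $w\mapsto w^7$ induces a bijection from the points of $\E$ to $\mu_9$, the left point of $[b,c]$ determines $bc$, and conversely.

Let $\zeta$ have order $9$, and set $\theta:=\zeta+\zeta^{-1}$, so that $\theta^3+\theta+1=0$. The nine maps $[b,c]$ with $b\in\mu_3$ and $c\in\{1,\zeta,\zeta^{-1}\}$ have distinct left points. They span
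$$T^\zeta:=\{[b,c] : b\in\F_4,\ c\in\F_2+\F_2\zeta+\F_2\zeta^{-1}\},$$
which has dimension $5$. Let $\lambda([b,c])$ be the sum of the three coordinates of $c$. Then $T^\zeta$ is a minimal certificate.

The form $\langle[b,c],[b',c']\rangle=\Tr_{\E/\K}(bb'^8+cc'^8)$ identifies $\End_\K(\E)$ with its dual. In matrix terms, this differs from the entrywise pairing by the cofactor map,
which is an equivalence in size $2$. Hence $T^\zeta$ corresponds to $\calS_\zeta$.

A certificate of size $2$ is \textbf{sporadic} if it lies in $V\otimes P$ for some line $P$ of $U$, and is equivalent on $(V,P)$ to some $T^\zeta$.

\begin{lemma}\label{lemma:sporadic}
\begin{enumerate}[(a)]
\item The certificate $T^\zeta$ is regular.
\item For all nonzero $\varphi\in V^*$ and $h\in U^*$, the space $h(\varphi T^\zeta)\subseteq\K$ has dimension at least $2$.
\item For every $\K$, the basic spaces are pairwise inequivalent.
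\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $[b,c]\in T^\zeta_0$ then $b^9\in\{0,1\}$, and either $c=0$ or $c^9\in\{\theta,\theta^2\}$. So $[b,c]$ is zero or invertible.

(b) By (a), the nine generators also have distinct right points. So $B\mapsto h(\varphi B)$ vanishes at exactly one or two of them.
On the $3\times3$ grid of generators, this function has the form $u_i+v_j$. If its values lay in a $1$-dimensional $\F_2$-space, its number of zeros would be
$kl+(3-k)(3-l)$ for some $0\leq k,l\leq3$. This is never $1$ or $2$.

(c) Among the certificates of $\calP_1$, $\calP_2$ and $\calS_\zeta$, only that of $\calP_2$ is not regular. The one of $\calP_1$ spans a $3$-dimensional $\K$-space, whereas $T^\zeta$ spans $V\otimes U$.
On $T^\zeta_1$, the determinant takes the values $0,1,\theta^2,1+\theta^2$ respectively $9,3,3,1$ times. An equivalence multiplies $\det$ by a constant, so $\{\theta^2,\theta^{-2}\}$ is an invariant.
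It determines $\theta$, because $\theta^2$ is a root of $t^3+t+1$ and $\theta^{-2}$ is not.
\end{proof}

\subsection{The classification: setup}

\begin{theo}\label{theo:two}
A minimal certificate of size $2$ is triangular, parabolic or sporadic.
\end{theo}

Triangular certificates are reducible, and the other ones are not since their weights are at most $2$.
The rest of this section is devoted to the proof of Theorem \ref{theo:two}.

\begin{lemma}\label{lemma:flat}
Let $x,z$ be $\K$-independent vectors, and let $a\in\K\mapsto(x+az)\otimes f(a)$ be an $\F$-affine map. Then $f(a)=f+ag$ for some vectors $f$ and $g$, with $g=0$ if $q>2$.
If this map takes its values in $T_1$, where $T$ is minimal of size $2$, then $T$ is triangular or parabolic.
\end{lemma}

\begin{proof}
Both $\ell : a\mapsto f(a)-f(0)$ and $a\mapsto a\ell(a)$ are $\F$-linear. If $q>2$, homogeneity forces $\ell=0$. If $q=2$, additivity gives $a\ell(1)=\ell(a)$.

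In the second statement, $f+ag$ never vanishes, so either $g=0$ or $f,g$ are independent. Choose $z\otimes k\in T_1$. The tensors \eqref{eq:model} span a certificate, which equals $T$ by minimality.
Its right points are not all equal, so $f,k$ are independent if $g=0$.
\end{proof}

This settles the case $Q=4$. Indeed, five rank $1$ elements of $T_1$ with distinct left points are affinely dependent, since $T_1$ is a $3$-dimensional affine space over $\F_2$.
So four of them add up to $0$. Write these as $(x+az)\otimes f(a)$ with $a\in\F_4$, where $z$ spans the fifth point. A map on $\F_4$ whose values add up to $0$ is $\F_2$-affine, and Lemma \ref{lemma:flat} applies.

We now assume that $Q>4$. Until Section \ref{sec:lifttwo}, we also assume that $T$ is square. If $(\K z,\K f)$ is a splitting, then $T_1$ contains $(x+\K z)\otimes f$ for some $x$, and $T$ is triangular.
So we assume that $T$ is irreducible. Let $Z$ be the set of all rank $1$ elements of $T_1$.

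\begin{claim}\label{claim:weighttwo}
Every point of $V$ or of $U$ has weight $1$ if $q>2$, and weight at most $2$ if $q=2$.
\end{claim}

\begin{proof}
By symmetry it suffices to consider a point $p=\Ker\varphi$ of $V$, of weight $w$. Then $\dim\varphi T=d+2-w$, so $w\leq d$ by Lemma \ref{lemma:small}.
Choose $B_\gamma\in T_1(\gamma)$ for each point $\gamma$ of $U$. At most $q^{w-1}$ of these have left point $p$, and the others give pairwise independent vectors of $\varphi T$. Hence
$$Q+1\leq q^{w-1}+\frac{q^{d+2-w}-1}{q-1}\cdot$$
If $q>2$ and $w\geq2$, or if $q=2$ and $w\geq3$, both terms on the right are at most $Q/2$, which is absurd.
\end{proof}

\subsection{The case $q>2$}

We reach a contradiction by the classical count for caps in dimension $3$ \cite{Bose}.
Distinct elements $B,B'$ of $Z$ have distinct left points and distinct right points, so $\det(tB+(1-t)B')$ is a nonzero multiple of $t(1-t)$.
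In particular no three elements of $Z$ are collinear in the $\F$-affine space $T_1$.

In an affine plane through two elements of $Z$, some $\F$-coordinate of $\det$ is a polynomial of degree $2$ that vanishes on $Z$.
Its zeros lie on a nondegenerate conic or on two lines. So this plane contains at most $\max(q+1,4)=q+1$ elements of $Z$.

As $|Z|>q^d$ and $\dim T_1=d+1\geq3$, some $3$-dimensional affine subspace $X$ of $T_1$ satisfies $|Z\cap X|\geq q^2+1$.
The $q+1$ planes of $X$ through any two elements of $Z\cap X$ show that $|Z\cap X|\leq2+(q+1)(q-1)$. Equality must hold, so every plane of $X$ meets $Z$ in $0$, $1$ or $q+1$ elements.
Partition $X$ into $q$ parallel planes. At most $q-1$ of them contain $q+1$ elements of $Z$, whence $|Z\cap X|\leq(q-1)(q+1)+1=q^2$. This is a contradiction.

\subsection{The case $q=2$}

For a function $c$ from a finite affine space to $\F_2$, let $\delta(c)$ be the density of its support. We use the following consequence of Dickson's normal form \cite[Chapter 15]{MS}.
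If $c$ has degree at most $2$ and its polar form has rank $2k$, then $\delta(c)\in\{\frac12,\frac12\pm2^{-k-1}\}$. Moreover $\delta(c)=\frac14$ if and only if $c$ is a product of two affine functions with independent linear parts.

\begin{lemma}\label{lemma:code}
Let $C$ be a vector space of functions of degree at most $2$ on a finite affine space over $\F_2$, of positive dimension. Assume that their common zero set has density greater than $\frac12$. Then one of the following holds:
\begin{enumerate}[(i)]
\item the common zero set includes an affine hyperplane;
\item $C=\{0,c_0\}$, and the polar form of $c_0$ has rank at least $4$;
\item $C$ is spanned by $t_1t_2$ and $t_3t_4$, for affine functions $t_1,\dots,t_4$ with independent linear parts.
\end{enumerate}
\end{lemma}

\begin{proof}
The mean of $\delta$ over $C$ is half the density of the union of the supports, so it is less than $\frac14$. Thus $\sum_{c\neq0}(\delta(c)-\frac14)<\frac14$.
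Each term is either $0$ or at least $\frac18$. So at most one nonzero $c_0\in C$ has $\delta(c_0)\neq\frac14$, and then $\delta(c_0)<\frac12$ and the polar form of $c_0$ has rank at least $4$.

Assume that $c_0$ exists. Restrict the polar forms to a $4$-dimensional space on which that of $c_0$ is nondegenerate.
Their Pfaffian is a quadratic function on $C$ with support $\{c_0\}$. Hence $|C|\leq4$, and (ii) or (iii) holds.

Assume that there is no $c_0$. The supports of the nonzero elements of $C$ are then affine subspaces of codimension $2$, and any two of them meet with density $\frac18$.
If $\dim C\leq1$ then (i) holds. Otherwise, take independent $c_1,c_2\in C$. The union $Y$ of their supports lies in an affine hyperplane $H$, and it is covered exactly twice by the supports of $c_1$, $c_2$ and $c_1+c_2$.
The support of any other nonzero $c\in C$ meets $Y$ with density $\frac3{16}$. So more than half of this support lies in $H$, and hence all of it does. The complement of $H$ gives (i).
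\end{proof}

We apply Lemma \ref{lemma:code} to the span of the $\F$-coordinates of $\det$ on $T_1$. Their common zero set is $Z$, and $|Z|>Q=\frac12|T_1|$. Recall that $Q\geq8$. By Claim \ref{claim:weighttwo},
\begin{equation}\label{eq:four}
\text{a tensor of rank $1$ is orthogonal to at most four elements of $Z$.}
\end{equation}
Note that if $N$ has rank $1$ and both $B$ and $B+N$ belong to $Z$, then $\langle B,N\rangle=0$.

\medskip
\noindent\textbf{Case (i).} Let $X\subseteq Z$ be an affine subspace with $Q$ elements. By \eqref{eq:four}, $\overrightarrow X$ contains no tensor of rank $1$.
Since $\det$ vanishes on $X$, the $\K$-span $\Pi$ of $\overrightarrow X$ is orthogonal to itself, so $\dim_\K\Pi\leq2$.
A $\K$-affine line with invertible direction contains at most two singular elements, so $\dim_\K\Pi=2$.
On $\Pi$ the determinant is additive, hence it is the square of a linear form. Therefore $\Pi$ contains a tensor $z\otimes g$ of rank $1$.

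The form $\langle-,z\otimes g\rangle$ is constant on $X$, and nonzero there by \eqref{eq:four}. So there are forms $\varphi$ and $h$, with kernels $\K z$ and $\K g$, such that $\varphi(Bh)=1$ for all $B\in X$.
Fix $x$ with $\varphi(x)=1$, and write $Bh=x+a(B)z$. This vector spans the left point of $B$. The affine map $a : X\to\K$ is injective, since $\overrightarrow X$ has no element of rank $1$.
Hence it is bijective, and Lemma \ref{lemma:flat} applies to its inverse.

\medskip
In the other two cases, $\det$ equals $uc_0$ or $ut_1t_2+vt_3t_4$ on $T_1$, with $u,v\in\K^\times$. Let $\omega$ be the polar form of $c_0$, respectively of $t_1t_2+t_3t_4$.
The Gram matrix of $\langle-,-\rangle$ in an $\F$-basis of $T_0$ has the same rank as $\omega$, which is at least $4$. So this rank is $4$, and $T_0$ spans $V\otimes U$ over $\K$.
The radical of $\omega$ is then orthogonal to $V\otimes U$, hence zero. Therefore $\dim T_0=4$ and $Q=8$.

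\medskip
\noindent\textbf{Case (ii).} Here $|Z|=10$, so two elements of $Z$ have the same left point. Their difference $N$ has rank $1$. The function $B\mapsto c_0(B)+c_0(B+N)$ is affine and nonconstant, so the symmetric difference of $Z$ and $Z+N$ has $8$ elements.
Thus $|Z\cap(Z+N)|=6$, against \eqref{eq:four}.

\medskip
\noindent\textbf{Case (iii).} Let $(N_1,\dots,N_4)$ be the basis of $T_0$ that is dual to the linear parts of the $t_i$.
Then $V\otimes U$ is the orthogonal sum of the nondegenerate spaces $\Pi_1:=\K N_1+\K N_2$ and $\Pi_2:=\K N_3+\K N_4$, and
$$Z=\{X_i+Y_j : 1\leq i,j\leq3\}\quad\text{with } X_i\in\Pi_1,\ Y_j\in\Pi_2.$$
Each of $V$ and $U$ has nine points, so these nine tensors have distinct left points and distinct right points. Hence $\langle X_i,X_{i'}\rangle=\langle X_i+Y_1,X_{i'}+Y_1\rangle\neq0$ for $i\neq i'$.
All the $X_i$ and $Y_j$ have the same determinant. It is nonzero, since $\Pi_1$ has at most two isotropic directions.
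So we may identify $V\otimes U$ with $\End_\K(V)$ in such a way that $X_1$ is the identity. Then $X_2$ has nonzero trace, and its characteristic polynomial is separable.

If this polynomial splits then, in a basis of eigenvectors, $\Pi_1$ and $\Pi_2$ consist of the diagonal and of the antidiagonal matrices. The elements of $Z$ then have no zero entry, so some point of $V$ is not the left point of any of them. This is impossible.

Hence $\Pi_1\simeq\F_{64}$. With the notation of Section \ref{sec:sporadic}, we can write $X_i=[b_i,0]$ and $Y_j=[0,c_j]$, where $b_i,c_j\in\mu_9$ and the nine products $b_ic_j$ are distinct.
It follows that $(\sum b_i)(\sum c_j)=0$. Right composition with $z\mapsto z^8$ exchanges $b$ and $c$, so we may assume that $\sum b_i=0$, and after a left multiplication that $b_1=1$.
Then $(1+b_2)^9=1$, which gives $b_2+b_2^{-1}=1$. So $\{b_1,b_2,b_3\}=\mu_3$, and the $c_j$ represent the three cosets of $\mu_3$ in $\mu_9$.

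The cubes $c_j^3$ run through $\mu_3$, which therefore contains $c_1c_2c_3$. After renumbering, $c_1^3=c_1c_2c_3$. Conjugation by $t\in\E^\times$ turns $[b,c]$ into $[b,t^7c]$, so we may assume that $c_1=1$.
Then $c_2=\zeta$ and $c_3=\zeta^{-1}$ with $\zeta$ of order $9$, and $T=T^\zeta$.

\subsection{The non-square case}\label{sec:lifttwo}

Let $T$ be any minimal certificate of size $2$, with $Q>4$, and let $\overline T$ be a square projection.

Assume that $\overline T$ is triangular or parabolic. The family $(B_a)$ lifts to an $\F$-affine map $a\mapsto x\otimes u(a)+z\otimes v(a)\in T_1$, and
$v(a)=au(a)$ whenever $\K(x+az)$ has weight $1$ in $\overline T$. By Lemma \ref{lemma:models} this leaves out at most one value of $a$, and only if $q=2$.
In that case $a\mapsto v(a)-au(a)$ has degree at most $2$ in $d\geq3$ binary variables, so its values add up to $0$ and there is no exception. Lemma \ref{lemma:flat} applies.

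Assume that $\overline T$ is sporadic. Its generators lift to a $3\times3$ grid of tensors $x_{ij}\otimes f_{ij}$, in which the four corners of each rectangle add up to $0$.
As the $x_{ij}$ are pairwise independent, a linear form that kills two of the four vectors $f_{ij}$ of a rectangle kills all four. So all the $f_{ij}$ lie in $P:=\K f_{11}+\K f_{12}$.
Then $P$ projects isomorphically onto $\overline U$, and $T$ is sporadic. This completes the proof of Theorem \ref{theo:two}.

\section{Minimal certificates of size $3$ over $\F_2$}\label{sec:three}

\begin{theo}\label{theo:three}
If $q=2$, every minimal certificate of size $3$ is reducible.
\end{theo}

\subsection{Setup}

Until Section \ref{sec:liftthree}, we assume that $q=2$ and that $T$ is minimal, \emph{square} and irreducible of size $3$, and we seek a contradiction.
We have $\dim T=3d+3$. The roles of $V$ and $U$ are symmetric, so each claim holds for both.

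An adapted line $M$ is called triangular, parabolic, regular, and so on, when $T(M)$ is. We fix a presentation \eqref{eq:model} for each triangular or parabolic line.
If a point $r$ of $V$ has weight $1$, we denote by $\pi(r)$ the right point of the element of $T_1(r)$.

The \textbf{core} of a regular line $M$ consists of all its points if $M$ is sporadic, and of all its points but the pole if $M$ is parabolic.
In both cases, $\pi$ maps the core injectively into a line $P(M)$ of $U$. If $M$ is parabolic, the point of $P(M)$ that is missed is the copole.

For a line $L=\Ker\varphi$ of $V$, set
$$Y_L:=\{h\in U^* : \Tr h(\varphi T)=0\}.$$
This $\F$-space has dimension $d-1$ if $L$ is adapted, and at least $d$ otherwise.

\begin{claim}\label{claim:omega}
For each non-adapted line $L$ there is a set $\Omega_L$ of at least $2Q$ points of $U$, whose complement is a union of lines, such that $T(\gamma)\subseteq T(L)$ for all $\gamma\in\Omega_L$.
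\end{claim}

\begin{proof}
Take a $d$-dimensional subspace $Y$ of $Y_L$, and let $\Omega_L$ be the complement of the union of the kernels of its $Q-1$ nonzero elements. This union has at most $1+(Q-1)Q$ points, so $|\Omega_L|\geq2Q$.
If $f$ spans a point of $\Omega_L$, then $h\mapsto h(f)$ is a bijection from $Y$ to $\K$, and hence $f\notin\varphi T$. So $\varphi T(\gamma)=0$ for all $\gamma\in\Omega_L$.
\end{proof}

\begin{claim}\label{claim:pencil}
A point of weight at most $d+1$ lies on an adapted line. A point of weight at most $2$ lies on at least two adapted lines.
\end{claim}

\begin{proof}
Let $p$ have weight $w\leq d+1$. Choose $B_\gamma\in T_1(\gamma)$ for each point $\gamma$ of $U$, and let $m\leq2^{w-1}$ be the number of these tensors with left point $p$.
If $k$ lines through $p$ are not adapted, Claim \ref{claim:omega} gives
$$m+k(2Q-m)\leq Q^2+Q+1.$$
For $k=Q+1$ and $m\leq Q$, the left side is at least $Q^2+2Q$. For $k\geq Q$ and $m\leq2$, it is at least $2Q^2-2Q+2$. Both are too large, as $Q\geq4$.
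\end{proof}

The next claim excludes a configuration that we shall meet twice.

\begin{claim}\label{claim:end}
There is no line $L_0$, with a point $p\in L_0$, such that every line that avoids $p$ is adapted, regular and parabolic, with its pole on $L_0$.
\end{claim}

\begin{proof}
Assume otherwise, and take a basis $(e_1,e_2,e_3)$ of $V$ with $p=\K e_3$ and $L_0=\K e_2+\K e_3$. For $x=e_1+ae_2+be_3$, there is a unique $u(x)$ such that $x\otimes u(x)\in T_1$.
By \eqref{eq:model}, the map $u$ is $\K$-affine on each affine line of the $(a,b)$-plane that is not parallel to $e_3$.

It is then $\K$-affine on the whole plane. Indeed, after subtracting an affine map we may assume that it vanishes on the two lines $b=0$ and $b=a$.
Among the $Q\geq4$ admissible lines through any other point, at most three fail to meet these two lines in two distinct points. So the map also vanishes at that point.

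Thus $u$ extends to a $\K$-linear map $V\to U$. It is injective on each line that avoids $p$, so $\Ker u\subseteq p$.
If $u(e_3)=0$, then $T_0$ contains all the tensors $be_3\otimes u(x)$, and $(p,u(V))$ is a splitting. So $u$ is bijective, and we use it to identify $U$ with $V$.

Now $e_1^*T$ includes $e_1+L_0$, so $\dim T(L_0)\leq d+2$. Set $J:=e_2\otimes e_3+e_3\otimes e_2$. Adding the tensors $x\otimes x$ for the parameters $(a,1)$, $(a,0)$, $(0,1)$ and $(0,0)$, we find $aJ\in T_0$ for all $a\in\K$.
So $T_1(L_0)$ is a union of at most two cosets of $\K J$. On each coset, the lower right $2\times2$ minor is a polynomial of degree $2$ in the parameter.
Hence $T_1(L_0)$ has at most four elements of rank $1$, whereas it needs at least $Q+1$.
\end{proof}

\subsection{All the points have weight $1$}

\begin{claim}\label{claim:heavy}
Every point has weight at most $d+1$.
\end{claim}

\begin{proof}
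Assume that a point $\gamma$ of $U$ has weight at least $d+2$. For every line $L$ of $V$ we have $\dim(T(\gamma)\cap T(L))\geq2$, so $T_0(L)$ contains a tensor with right point $\gamma$.
Hence every adapted line is triangular or of type $2$, with base point $\gamma$.
If all were triangular, Corollary \ref{cor:adapted} would give two of them with distinct poles $p,p'$, and $(p+p',\gamma)$ would be a splitting.

So there is a line $L$ of type $2$, with $T(L)\subseteq L\otimes P$ for a line $P$ of $U$ through $\gamma$. Choose $r\in L$ of weight $1$ with $\pi(r)\neq\gamma$.
By Claim \ref{claim:pencil}, there is another adapted line $L'$ through $r$. It has type $2$ because $\pi(r)\neq\gamma$, and $T(L')\subseteq L'\otimes P$ because $P=\gamma+\pi(r)$.

The image of $T(L)$ in $V\otimes(P/\gamma)\simeq V$ has the form $\{ax+a^2z : a\in\K\}$ for a basis $(x,z)$ of $L$. It has dimension $d$, and contains at most one nonzero vector of $r$.
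The same holds for $L'$, so the two images span a space of dimension at least $2d-1$. Therefore
$$\dim T(P)\geq(d+2)+(2d-1)=3d+1.$$
Write $P=\Ker h$. By Lemma \ref{lemma:small}, we must have $\dim Th=2$ and $\dim T(P)=3d+1$.

For each of the $Q^2$ vectors $f$ with $h(f)=1$, there is $y\in Th\setminus\{0\}$ with $y\otimes f\in T_1$. One of the three possible vectors $y$ serves for more than $Q^2/4$ of them.
For $p:=\K y$, the space $R:=T_0\cap(p\otimes P)$ then has dimension at least $2d-1\geq3$. So $p\notin L$, and comparing dimensions gives
$$T(P)=T(L)\oplus R\quad\text{and}\quad\dim R=2d-1.$$

At most one line through $p$ contains a vector of $Th$ outside $p$. So at least $Q-1\geq3$ points $s$ of $L$ have weight $1$ and satisfy $Th\cap(p+s)\subseteq p$.
For such a point, write $T_1(s)=\{x_s\otimes f_s\}$. Let $a\in\K$, and choose $B=(x_s+ay)\otimes f\in T_1$. Then $Bh\in Th\cap\K(x_s+ay)=\{0\}$, so $B\in T(P)$.
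Decomposing $B$ along $V=L\oplus p$, we get $x_s\otimes f\in T_1$ and $ay\otimes f\in R$. Thus $f=f_s$, and $p\otimes\K f_s\subseteq R$.
No three of the vectors $f_s$ are proportional, since $L$ has type $2$. Hence $R=p\otimes P$, which contradicts $\dim R=2d-1$.
\end{proof}

By Claim \ref{claim:pencil}, every point now lies on an adapted line. So its weight is $1$, $2$ or $d+1$, and in the last case it is the pole of a triangular line.

\begin{claim}
No point has weight $2$.
\end{claim}

\begin{proof}
Let $p$ have weight $2$, and let $\gamma$ be the right point of the nonzero element of $T_0(p)$. There are two adapted lines $L,L'$ through $p$, and both have type $2$ and base point $\gamma$.
The spaces $T(\gamma)\cap T(L)$ and $T(\gamma)\cap T(L')$ are distinct and $2$-dimensional. So $\gamma$ has weight $d+1$, and $T_0(\gamma)=p'\otimes\gamma$ for some point $p'$.
Then $p'=p$, and $p$ has weight at least $d+1>2$.
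\end{proof}

\begin{claim}
Every point has weight $1$.
\end{claim}

\begin{proof}
Assume that a point $p$ of $V$ has weight $d+1$. It is the pole of a triangular line $L_0$, with base point $\gamma$.
Then $\gamma$ has weight $d+1$, $T(\gamma)\subseteq T(L_0)$ and $T_0(\gamma)=p\otimes\gamma$. Symmetrically, $\gamma$ is the pole of a triangular line $P_0$ of $U$, with base point $p$.

No other point $p'$ of $V$ has weight $d+1$. Otherwise, its triangular line would avoid $p$, and $L_0$ would avoid $p'$. The two lines would meet in a point of weight $1$, so they would have the same base point, and
$p'\otimes\gamma=T_0(\gamma)=p\otimes\gamma$. Likewise, all the points of $U$ but $\gamma$ have weight $1$.

A rank $1$ element of $T$ has its left point on $L_0$ if and only if it has its right point on $P_0$. So $\pi$ is a bijection from the points off $L_0$ to the points off $P_0$.

Let $L\neq L_0$ be a line through $p$. It is not adapted, for otherwise it would be triangular with base point $\gamma$. Claim \ref{claim:omega} gives
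$$\Omega_L\subseteq(P_0\setminus\{\gamma\})\cup\pi(L\setminus\{p\}),$$
with equality since the right side has $2Q$ points. The lines that make up the complement of $\Omega_L$ then meet $P_0$ at $\gamma$. Hence $\pi(L\setminus\{p\})\cup\{\gamma\}$ is a line.
As $L$ varies, we obtain all the lines through $\gamma$ but $P_0$.

Now let $M$ be a line that avoids $p$. Only $Q$ points $\gamma'$ of $U$ satisfy $T(\gamma')\subseteq T(M)$, so $M$ is adapted. It is regular, since its points have weight $1$.
If $M\cap L_0$ were in the core of $M$, then $P(M)$ would be a line through $\gamma$ other than $P_0$. By the previous paragraph, the remaining points of the core would lie on a line through $p$, which is false.
So $M$ is parabolic, with pole $M\cap L_0$. This contradicts Claim \ref{claim:end}.
\end{proof}

\subsection{The configuration of the poles}

Now $\pi$ is a bijection from the points of $V$ to the points of $U$. As $Q+1<2Q$, Claim \ref{claim:omega} shows that all the lines of $V$ and of $U$ are adapted. They are also regular.

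Two sets of at least $Q$ points of a line share at least two points. So $M\mapsto P(M)$ is injective, hence bijective. In particular,
\begin{equation}\label{eq:copole}
\text{two parabolic lines with the same copole and intersecting cores are equal.}
\end{equation}

Say that a line $P$ of $U$ is \textbf{linked} to the line $L=\Ker\varphi$ of $V$ if $\varphi T+P\neq U$. This means that $P=\Ker h$ for some nonzero $h\in Y_L$.
Since $d\geq2$, some line is linked to $L$. If $P$ is linked to $L$, then a nonzero multiple of $\varphi$ belongs to the $(d-1)$-dimensional space $Y_P\subseteq V^*$. Hence
\begin{equation}\label{eq:linked}
\text{a line of $U$ is linked to at most $Q/2-1$ lines of $V$.}
\end{equation}

\begin{claim}\label{claim:link}
Let $L=\Ker\varphi$ and $M$ be distinct lines of $V$.
\begin{enumerate}[(a)]
\item If $M$ is parabolic with its pole on $L$, then its copole is included in $\varphi T$.
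\item If $M$ is parabolic with its pole off $L$, then every line linked to $L$ contains $\pi(s)$ for some point $s\in M$ off $L$.
\item Assume that $L\cap M$ is in the core of $M$, and let $\gamma$ be a point of $P(M)$ that is included in $\varphi T$. If $d\geq3$ or $\gamma=\pi(L\cap M)$, then $P(M)$ is linked to $L$.
\end{enumerate}
\end{claim}

\begin{proof}
We use the presentation \eqref{eq:model} when $M$ is parabolic. In (a), we have $\varphi(B_a-B_0)=\varphi(x)\,ag$ with $\varphi(x)\neq0$.

If the pole is off $L$, we may assume that $\varphi(x)=0$, so that $\varphi B_a=\varphi(z)(af+a^2g)$ with $\varphi(z)\neq0$. For $h\in Y_L$, it follows that $h(f)=0$ if and only if $h(g)=0$.
So $h(f+ag)=0$ for some $a\neq0$, which proves (b).

In (c), the image of $\varphi T\cap P(M)$ in $P(M)/\gamma$ has dimension at least $2$. For $M$ sporadic, this follows from Lemma \ref{lemma:sporadic}(b).
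For $M$ parabolic, the additive map $a\mapsto af+a^2g$ modulo $\gamma$ has at most two zeros, and only one if $\gamma=\K f$.
Hence $\dim(\varphi T\cap P(M))\geq d+2$, and $\dim(\varphi T+P(M))\leq3d-1$.
\end{proof}

Call a point of $V$ \textbf{rich} if it is the pole of at least two lines.

\begin{claim}\label{claim:block}
Every line $L=\Ker\varphi$ of $V$ contains a rich point.
\end{claim}

\begin{proof}
Assume first that $Q\neq8$, so that all the lines are parabolic. Let $P(M_0)$ be linked to $L$, and let $r$ be a common point of $L$ and $M_0$. The set $\pi^{-1}(P(M_0))$ has at most one point off $M_0$.
So at least $Q-2\geq2$ lines $M\neq L$ through $r$ contain no point of this set, except possibly $r$. By Claim \ref{claim:link}(b), their pole is $r$.

Assume now that $Q=8$. As $\dim Y_L=2$, some point $\gamma$ of $U$ is killed by all the elements of $Y_L$, and then $\gamma\subseteq\varphi T$.
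At most three lines are linked to $L$. So there are at least five lines $M\neq L$ such that $P(M)$ contains $\gamma$ and is not linked to $L$.
By Claim \ref{claim:link}(c), each of them is parabolic with its pole on $L$. Its copole is $\gamma$, since otherwise $P(M)\subseteq\varphi T$ by Claim \ref{claim:link}(a).
Two of these lines with distinct poles would meet off $L$, against \eqref{eq:copole}. So they have the same pole.
\end{proof}

\begin{claim}\label{claim:rich}
Every rich point is the pole of at least $Q$ lines.
\end{claim}

\begin{proof}
Let $p$ be the pole of two distinct lines $M_1$ and $M_2$. If their copoles were distinct, then by Claim \ref{claim:link}(a) the line that joins the copoles would be linked to the $Q-1$ other lines through $p$, against \eqref{eq:linked}.
So all the lines with pole $p$ have the same copole, which we write $\pi(p')$. Moreover $\pi(p')\subseteq\varphi T$ for every line $\Ker\varphi$ through $p$.

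We show that $p'$ is the pole of at least $Q$ lines. Suppose that $p'=p$. If $p$ were in the core of a line $M$, Claim \ref{claim:link}(c) would show that $P(M)$ is linked to the $Q$ other lines through $p$, against \eqref{eq:linked}.
So $p$ is the pole of all the lines through it.

Suppose that $p'\neq p$. Then $p'$ lies neither on $M_1$ nor on $M_2$. Let $M$ be one of the $Q$ lines through $p'$ that avoid $p$.
It meets the cores of $M_1$ and $M_2$ in distinct points $r_1$ and $r_2$, and some $r_i$ is in the core of $M$.
Since $P(M)\neq P(M_i)=\pi(r_i)+\pi(p')$, we get $\pi(p')\notin P(M)$. So $p'$ is the pole of $M$.

Finally, the map $p\mapsto p'$ is injective. Indeed, given two rich points, we can choose for each one a line that has it as its pole and avoids the other one. The cores of these two lines meet, so their copoles differ by \eqref{eq:copole}.
Thus $p\mapsto p'$ permutes the finite set of rich points, and the claim follows.
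\end{proof}

There are $Q^2+Q+1$ lines, so Claim \ref{claim:rich} allows at most $Q+1$ rich points. By Claim \ref{claim:block}, each of the $Q+1$ lines through a non-rich point then contains exactly one rich point.
So there are $Q+1$ rich points, and a line through two of them contains only rich points. In other words, the rich points form a line $L_0$.

Let $p$ be the pole of $L_0$, or any point of $L_0$ if this line is sporadic. By Claim \ref{claim:rich}, every other point of $L_0$ is the pole of all the lines through it but $L_0$. This contradicts Claim \ref{claim:end}.
Theorem \ref{theo:three} is now proved for square certificates.

\subsection{The non-square case}\label{sec:liftthree}

Let $T$ be any minimal certificate of size $3$, with $q=2$. A square projection $\overline T$ has a splitting $(W,P)$ with irreducible head $T'$.

\medskip
\noindent\textbf{Case 1. The head has size $1$.} Let $(e_1,e_2,e_3)$ be a basis of $V$ with $W=\K e_2+\K e_3$. By Lemma \ref{lemma:weights}, the points off $W$ have weight $1$ in $\overline T$, and $\overline T_1$ includes $(e_1+W)\otimes\bar f$ for some $\bar f$.
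Lifting, we get an $\F$-affine map
$$(a,b)\longmapsto(e_1+ae_2+be_3)\otimes(f+\ell(a,b))\in T_1,$$
where $\ell$ is additive. The maps $a\ell(a,b)$ and $b\ell(a,b)$ are also additive, which gives $a\ell(0,b)=b\ell(a,0)=0$. So $\ell=0$, and $(W,\K f)$ is a splitting of $T$.

\medskip
\noindent\textbf{Case 2. The head has size $2$.} Write $W=\K z$ and $V=V'\oplus W$, and view $T'$ inside $V'\otimes P$. Write $U=\overline U\oplus U_0$, so that the lift of $B\in\overline T$ is $B+\kappa(B)$ for an additive map $\kappa : \overline T\to V\otimes U_0$.

Let $s$ range over the points of $V'$ of weight $1$ in $T'$, and write $T'_1(s)=\{x_s\otimes f_s\}$. By Theorem \ref{theo:two}, there are at least $Q$ such points, these tensors span $T'$, and no three of the $f_s$ are proportional.
By Lemmas \ref{lemma:weights} and \ref{lemma:flat}, there are $u_s,v_s\in U_0$ such that $\kappa((x_s+az)\otimes f_s)=(x_s+az)\otimes(u_s+av_s)$ for all $a\in\K$. Hence
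\begin{equation}\label{eq:kappa}
\kappa(z\otimes af_s)=a\,x_s\otimes v_s+z\otimes(au_s+a^2v_s).
\end{equation}
Using two independent vectors $f_s$, we deduce that
$$\forall f\in P,\quad\kappa(z\otimes f)=\Lambda(f)+z\otimes(\ell(f)+m(f)),$$
where $\Lambda : P\to V'\otimes U_0$ and $\ell : P\to U_0$ are $\K$-linear, and $m$ is additive with $m(af)=a^2m(f)$.
The functions $a$ and $a^2$ on $\K$ are linearly independent, so \eqref{eq:kappa} gives $u_s=\ell(f_s)$, $v_s=m(f_s)$ and $\Lambda(f_s)=x_s\otimes m(f_s)$ for every $s$.

Assume that $m\neq0$. After composing with a linear form on $U_0$, we may assume that $m$ is a nonzero map to $\K$, and $\Lambda$ a map to $V'$. The kernel of $m$ is then a point of $P$.
If $T'$ is regular, some $f_s$ spans this point. If $T'$ has type $2$, two of the $f_s$ are proportional while the corresponding $x_s$ are not. In both cases $\Lambda(f_s)=0$ for some $s$, so $\Lambda$ has rank at most $1$.
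Yet $m(f_s)\neq0$ for at least $Q-2\geq2$ points $s$, and the corresponding vectors $x_s$ are in the range of $\Lambda$. This is a contradiction.

So $m=0$ and $\Lambda=0$, and $\kappa$ coincides with $\mathrm{id}\otimes\ell$ on $\overline T(P)$. Therefore $(W,\{f+\ell(f) : f\in P\})$ is a splitting of $T$. This completes the proof of Theorem \ref{theo:three}.

\section{The optimal spaces}\label{sec:general}

\subsection{The inductive step}

\begin{theo}\label{theo:irr}
An irreducible minimal certificate has size $1$ if $q>2$, and size at most $2$ if $q=2$.
\end{theo}

\begin{proof}
We use induction on the size $n$ of the minimal certificate $T$. By Theorems \ref{theo:two} and \ref{theo:three}, we may assume that $n\geq3$ if $q>2$, and that $n\geq4$ if $q=2$. We must find a splitting of $T$.

For each adapted hyperplane $H$, the certificate $T(H)$ is reducible by induction. So it has a splitting $(W,P)$ whose head is irreducible, of some size $j$.
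By induction and Theorem \ref{theo:two}, all the weights in this head are at most $2$. By Lemma \ref{lemma:weights}, \emph{the points of $W$ are exactly the points of $H$ of weight at least $3$.}

Choose $H$ so that $j$ is as large as possible. By Corollary \ref{cor:adapted}, some adapted hyperplane $H'$ does not include $W$. Let $(W',P')$ and $j'$ be attached to $H'$.
The description by weights gives
$$W\cap H'=W'\cap H.$$
This space has $\K$-dimension $\dim_\K W-1$, whereas $\dim_\K W'\geq\dim_\K W$. Therefore $W'\not\subseteq H$ and $j'=j$. Moreover the natural map $H/W\to V/(W+W')$ is an isomorphism.

Since $H=W+(H\cap H')$, each point of $H/W$ is the image of a point $r$ of $H\cap H'$, which lies neither in $W$ nor in $W'$.
By Lemma \ref{lemma:weights} for $H'$, the right points of the nonzero elements of $T(r)$ lie in $P'$. By the same lemma for $H$, as $r$ varies they are the right points of all the rank $1$ elements of the head of $T(H)$, and so they span $P$.
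Hence $P=P'$.

It follows that $(W+W')\otimes P\subseteq T_0$. The quotient of $T(P)$ by this subspace includes a copy of the head of $T(H)$, so it is a certificate on $(V/(W+W'),P)$. Thus $(W+W',P)$ is a splitting of $T$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems \ref{theo:q>2}, \ref{theo:q=2} and \ref{theo:rect}]
The bound on the codimension is Proposition \ref{prop:bound}. The basic spaces and $\calP_0$ correspond to minimal certificates.
So the joints listed in Theorem \ref{theo:rect} consist of matrices of rank $n$, and they have codimension $\beta(n)$ by \eqref{eq:beta}.

Conversely, let $\calM$ reach the bound. By Section \ref{sec:split}, it is equivalent to a joint of spaces whose certificates are minimal and irreducible, and square except possibly the last one.
A minimal certificate of size $1$ is spanned by a single tensor, so it corresponds to $\calH$ with unconstrained columns appended.
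By Theorems \ref{theo:irr} and \ref{theo:two}, the other irreducible ones exist only if $q=2$, and they correspond to $\calP_0$, $\calP_1$, $\calP_2$ or $\calS_\zeta$, with unconstrained columns appended.
This proves Theorem \ref{theo:rect}. The case $m=n$ gives Theorem \ref{theo:q>2} and the first statement of Theorem \ref{theo:q=2}.

For uniqueness, let $T$ be the certificate of a joint $\calM_1\vee\cdots\vee\calM_k$ of basic spaces. If $k=1$, no point has weight greater than $2$.
If $k\geq2$, consider the splitting $(W,P)$ whose head corresponds to $\calM_1$. By Lemma \ref{lemma:weights}, $W$ is the union of the points of weight at least $3$, and $P$ is spanned by the right points of the rank $1$ elements of $T$ whose left point is off $W$.
So every equivalence between two such joints matches these splittings, and induces equivalences of the heads and of the tails. We conclude by Lemma \ref{lemma:sporadic}(c) and induction on $k$.
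\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:allfields}]
Theorem \ref{theo:old} covers infinite fields, as well as the case $d=1$. In the remaining cases, $\D$ is a proper extension of a finite field, and Theorem \ref{theo:q>2} applies. For $d\geq3$ it gives statement (a).
For $d=2$, a form $q_P$ on $\D^k$ has $2k$ variables over a finite field, so it is isotropic if $k\geq2$. For $k=1$ it is a scalar multiple of the norm and, when it is nonzero, $P+\calS\calH_1(\D)$ is a nonzero scalar multiple of $\calH$.
So statement (b) also reduces to Theorem \ref{theo:q>2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:spectrum}]
Let $I_n+S$ be optimal, and write $I_n+S=R'\calM R$, where $R,R'$ are invertible and $\calM=\calM_1\vee\cdots\vee\calM_k$ is a joint of basic spaces.
Then $I_n=R'AR$ for some $A\in\calM$, so $S=R^{-1}(A^{-1}\overrightarrow\calM)R$. If $A_1,\dots,A_k$ are the diagonal blocks of $A$, then
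$A^{-1}\overrightarrow\calM=A_1^{-1}\overrightarrow{\calM_1}\vee\cdots\vee A_k^{-1}\overrightarrow{\calM_k}$.
Conversely, $I_n+A^{-1}\overrightarrow\calM=A^{-1}\calM$ is optimal for every $A\in\calM$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bose}
R.C. Bose, Mathematical theory of the symmetrical factorial design.
\emph{Sankhy\=a} \textbf{8} (1947), 107--166.

\bibitem{Gerstenhaber}
M. Gerstenhaber, On nilalgebras and linear varieties of nilpotent matrices (I).
\emph{Amer. J. Math.} \textbf{80} (1958), 614--622.

\bibitem{MS}
F.J. MacWilliams, N.J.A. Sloane, \emph{The Theory of Error-Correcting Codes.}
North-Holland, 1977.

\bibitem{Meshulam}
R. Meshulam, On two extremal matrix problems.
\emph{Linear Algebra Appl.} \textbf{114/115} (1989), 261--271.

\bibitem{Quinlan}
R. Quinlan, Spaces of matrices without non-zero eigenvalues in their field of definition, and a question of Szechtman.
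\emph{Linear Algebra Appl.} \textbf{434} (2011), 1580--1587.

\bibitem{dSPgivenrank}
C. de Seguins Pazzis, On the matrices of given rank in a large subspace.
\emph{Linear Algebra Appl.} \textbf{435} (2011), 147--151.

\bibitem{dSPbelow}
C. de Seguins Pazzis, Large affine spaces of matrices with rank bounded below.
\emph{Linear Algebra Appl.} \textbf{437} (2012), 499--518.

\bibitem{dSPnonsingular}
C. de Seguins Pazzis, Large affine spaces of non-singular matrices.
\emph{Trans. Amer. Math. Soc.} \textbf{365} (2013), 2569--2596.

\bibitem{dSPunits}
C. de Seguins Pazzis, Affine subspaces of units in simple algebras.
Preprint (2025), arXiv:2508.06934.

\bibitem{dSPsymplectic}
C. de Seguins Pazzis, Large affine spaces of symplectic forms.
Preprint (2026), arXiv:2607.14648.

\end{thebibliography}

\end{document}
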